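\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\dg}{d}
\DeclareMathOperator{\wl}{wl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[Minimal ramification for direct products]{On the minimal ramification problem for direct products of solvable groups}
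\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite semiabelian group $G$ is known \cite{KNS} to have a tame realization over $\Q$ with at most $\wl(G)$ ramified primes, where $\wl(G)$ is its wreath length. The least conceivable number is the number $\dg(G)$ of normal generators of $G$. We show that $\dg(G)$ is attained for all but finitely many direct products of solvable groups of bounded order, semiabelian or not. In particular, the minimal ramification problem has a positive solution for all sufficiently large powers of every finite solvable group. The main tool is a form of Shafarevich's theorem in which the auxiliary ramified primes are smaller than the given ones.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $\dg(G)$ for the least number of conjugacy classes that together generate $G$. The Galois group of an extension of $\Q$ is generated by its inertia groups, and tame inertia groups are cyclic, so a tame $G$-extension of $\Q$ has at least $\dg(G)$ ramified primes. The \emph{minimal ramification problem} asks whether this number is attained. Boston and Markin \cite{BM} conjecture a positive answer to the variant which allows wild ramification and counts the infinite place.

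Extending \cite{KS} and \cite{N}, Kisilevsky, Neftin and Sonn \cite{KNS} realized every semiabelian group $G$ with at most $\wl(G)$ ramified primes. Here $\wl(G)$ is the least $r$ such that $G$ is a quotient of an iterated wreath product $C_1\wr(C_2\wr\cdots\wr C_r)$ of cyclic groups. This settles the problem when $\wl(G)=\dg(G)$. Beyond semiabelian groups there are upper bounds for nilpotent groups \cite{P,MU} and a bound $O(\log|G|)$ for groups of odd order \cite{R}. Bary-Soroker and Schlank \cite{BS} proposed studying the problem for the powers $G^n$. For certain groups with a rational rigid tuple they obtained $n\dg(G)+O(n/\log n)$ ramified places, and for symmetric groups $n+4$.

In this paper we reach the lower bound exactly, with no hypothesis on the factors other than solvability. We prove that \emph{for every $B$, all but finitely many direct products $G$ of solvable groups of order at most $B$ have a tame, totally real realization over $\Q$ with exactly $\dg(G)$ ramified primes} (Theorem \ref{main} and Corollary \ref{exact}). Thus both forms of the problem are solved for $G^n$ whenever $G$ is solvable and $n$ is large. The bound of \cite{KNS} applies to no power of a group which is not semiabelian, and it exceeds the minimum for every power of $S_3$, $A_4$ or $S_4$ (Example \ref{wlex}). We give no explicit threshold for $n$ in general, and we do not solve the problem for each individual solvable group.

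The idea is that the primes which must ramify in the abelianization of one factor can serve as auxiliary primes for the other factors. The difficulty lies with the largest primes used. In Shafarevich's construction the auxiliary primes are found afterwards, by the Chebotarev theorem, whereas we need them to be smaller than primes already chosen. We obtain small auxiliary primes from the Chebotarev theorem for almost all fields of Lemke Oliver and Smith \cite{LS}, using several primes in place of one to satisfy conditions in the class group. The shrinking of obstructions and the pigeonhole argument of Lemma \ref{null} are ideas of Shafarevich, and we adapt them from the account of Schmidt and Wingberg \cite{SW}. To finish with no prime left over we set aside a reserve in advance, as in the absorbing method of combinatorics.

\section{Properties of solvable groups}

\subsection{Supplements and direct products}
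Put $\dg_p(G)=\dim\Hom(G,\F_p)$. A solvable group has no nontrivial perfect quotient, so it satisfies $\dg(G)=\max_p\dg_p(G)$. We write $\Phi(G)$ for the Frattini subgroup.

\begin{lem}\label{chain}
Let $G$ be a finite solvable group, $q$ a prime and $\psi:G\ra\F_q$ an epimorphism. There are subgroups $H_0\leq\dots\leq H_t=G$ such that $H_0$ is a cyclic $q$-group and $H_i=P_iH_{i-1}$, where $P_i\leq\ker\psi$ is a nontrivial normal subgroup of $H_i$ of prime power order.
\end{lem}
\begin{proof}
If $\ker\psi\leq\Phi(G)$, any $q$-element outside $\ker\psi$ generates $G$. Otherwise let $P$ be minimal among the normal subgroups of $G$ contained in $\ker\psi$ but not in $\Phi(G)$. Then $P/(P\cap\Phi(G))$ is a chief factor of $G$, hence a $p$-group for some $p$. For a Sylow $p$-subgroup $P'$ of $P$, the Frattini argument gives $G=PN_G(P')=\Phi(G)N_G(P')$. So $P'$ is normal in $G$, and $P'=P$ by minimality. Now $G=PH$ for some maximal subgroup $H$, and we apply induction to $H$ and $\psi|_H$.
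\end{proof}

\begin{lem}\label{product}
Let $\rho_i:\Gamma\ra G_i$, $1\leq i\leq n$, be epimorphisms onto finite solvable groups. Suppose that for every prime $p$ the sum of the subspaces $\rho_i^*\Hom(G_i,\F_p)$ of $\Hom(\Gamma,\F_p)$ is direct. Then $(\rho_i):\Gamma\ra\prod G_i$ is onto.
\end{lem}
\begin{proof}
By induction $(\rho_i)_{i<n}$ is onto. If $(\rho_i)_{i\leq n}$ is not, Goursat's lemma gives a nontrivial quotient of $\Gamma$ that factors through both $(\rho_i)_{i<n}$ and $\rho_n$. It is solvable, so it maps onto some $\F_p$, contrary to the hypothesis.
\end{proof}

Fix $B\geq2$ and let $\Pi$ be the set of primes up to $B$. Call a nontrivial solvable group $G$ \emph{balanced} if all prime factors of $|G|$ lie in $\Pi$ and $\dg_p(G)=\dg(G)$ for all $p\in\Pi$.

\begin{lem}\label{balanced}
There is a finite set $\cF$ of balanced groups with the following property. If $G$ is a direct product of solvable groups of order at most $B$ and $d\geq\dg(G)$, then $G$ is a quotient of a product $\prod G_i$ with $G_i\in\cF$ and $\sum\dg(G_i)=d$.
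\end{lem}
\begin{proof}
Multiplying $G$ by $\prod_{p\in\Pi}\F_p^{\,d-\dg_p(G)}$, we may assume $\dg_p(G)=d$ for all $p\in\Pi$. List the nontrivial solvable groups of order at most $B$ as $U_1,\dots,U_s$. A nontrivial product $\prod U_i^{n_i}$ is balanced exactly when $(n_i)$ solves a certain homogeneous linear system. Every solution in nonnegative integers is a sum of minimal nonzero ones, and by Dickson's lemma there are finitely many of these.
\end{proof}

\subsection{Shrinking}
Let $p$ be a prime and $\Delta$ a finite group acting on $\mu_p$. For an $\F_p[\Delta]$-module $A$ put $A^*=\Hom(A,\mu_p)$. We fix an isomorphism of groups $\mu_p\cong\F_p$ and write $\langle\ ,\ \rangle:A^*\times A\ra\F_p$ for evaluation.

Let $F_n$ be the free group on the symbols $\delta x_i$ ($\delta\in\Delta$, $1\leq i\leq n$), with the evident action of $\Delta$. Let $I$ be the augmentation ideal of $\F_p[F_n]$ and $D_j=\{g\in F_n: g-1\in I^j\}$. The group $F_n/D_j$ is a finite $p$-group, and its exponent divides every power of $p$ which is at least $j$. A finite $p$-group $P$ with a $\Delta$-action is an equivariant quotient of $F_{|P|}/D_{|P|}$, because the $|P|$-th power of the augmentation ideal of $\F_p[P]$ vanishes. Put
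$$A_j(n)=D_j/D_{j+1},\qquad E_j(n)=(F_n/D_j)\rtimes\Delta .$$
Then $A_j(n)$ is the kernel of $E_{j+1}(n)\ra E_j(n)$, and $F_n$ acts trivially on it. The map $g\mapsto g-1$ embeds it naturally in $I^j/I^{j+1}\cong A_1(n)^{\otimes j}$.

Denote the generators of $F_{rn}$ by $\delta x_{li}$ ($l\leq r$, $i\leq n$). A \emph{shrinking map} is an equivariant epimorphism $\pi:F_{rn}\ra F_n$ of the form $x_{li}\mapsto x_i^{a_l}$, where $a_1,\dots,a_r\in\{0,\dots,p-1\}$ are not all zero. We also write $\pi$ for the induced maps on $E_j$ and $A_j$.

\begin{lem}\label{shrink}
Given $j$ and $n$, there is an $r$, depending only on $j,n,p,|\Delta|$, such that:
\begin{enumerate}
\item for every linear form $\lambda$ on $H^1(E_j(rn),A_j(rn)^*)$ there is a shrinking map $\pi$ with $\lambda\circ\pi^*=0$ on $H^1(E_j(n),A_j(n)^*)$;
\item every element of $A_j(rn)\otimes A_j(rn)$ is killed by $\pi\otimes\pi$ for some shrinking map $\pi$.
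\end{enumerate}
\end{lem}
\begin{proof}
A cocycle is determined by its values on generators. Hence there are $u_\delta,u_{li}\in A_j(rn)$ with $\lambda(\beta)=\sum\langle\beta(\delta),u_\delta\rangle+\sum\langle\beta(x_{li}),u_{li}\rangle$ for all cocycles $\beta$. For a cocycle $\beta$ on $E_j(n)$ it follows that
$$\lambda(\pi^*\beta)=\sum_\delta\langle\beta(\delta),\pi u_\delta\rangle+\sum_i\Big\langle\beta(x_i),\sum_la_l\,\pi u_{li}\Big\rangle .$$
For fixed $u$, the coordinates of $\pi u\in A_1(n)^{\otimes j}$ are forms of degree $j$ in $(a_l)\in\F_p^r$. So the conditions $\pi u_\delta=0$ and $\sum_la_l\pi u_{li}=0$ are homogeneous equations whose number and degrees do not depend on $r$. The same holds for the condition in (2). For large $r$ the Chevalley--Warning theorem provides a nonzero solution.
\end{proof}

\section{Small primes}

Fix an even integer $e$. Write $\Gamma$ and $\Gamma_K$ for the absolute Galois groups of $\Q$ and of a number field $K$, and $D_K$ for the absolute value of the discriminant of $K$. ``Split'' always means completely split. We shall work with a set $\cP$ of primes $\equiv1\pmod e$, fixed in Lemma \ref{cheb}, and a large parameter $X$.

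\begin{defn}
A set of places of $\Q$ is \emph{$b$-admissible} if it has at most $b$ elements, each of which is $\infty$, a divisor of $e$, or a member of $\cP$ not exceeding $X$. A Galois extension of $\Q$ is \emph{$b$-admissible} if its degree is at most $b$ and its set of ramified places is $b$-admissible. A prime is \emph{small} if it lies in $\cP$ and does not exceed $\sqrt X$.
\end{defn}

\begin{lem}\label{cheb}
There is a set $\cP$ of primes $\equiv1\pmod e$, omitting for every $x$ at most $\sqrt x$ such primes up to $x$, with the following property. For every $b$ there is a $c>0$ such that, for all $X$, all $b$-admissible fields $L$, all conjugacy classes $C\subseteq G(L/\Q)$ and all $Y\geq X^{1/3}$, the number of primes up to $Y$ with Frobenius class $C$ is
$$\frac{|C|}{[L:\Q]}\Li(Y)+O_b\big(Y\exp(-c\sqrt{\log Y})\big).$$
\end{lem}
\begin{proof}
We use \cite[Definition 1.8, Theorem 1.9]{LS} in the following form. For $0<\epsilon<1$ there is a set of nontrivial Galois extensions of $\Q$, called $\epsilon$-bad, of which $O_{b,\epsilon}(D^{2\epsilon})$ have degree at most $b$ and discriminant at most $D$ in absolute value. If $L\neq\Q$ is Galois and not $\epsilon$-bad, then every faithful irreducible character $\chi$ of $G(L/\Q)$ satisfies
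\begin{equation}\label{charsum}
\sum_{w\leq Y}\chi(\mathrm{Frob}_w)\ll Y\exp(-c\sqrt{\log Y})
\end{equation}
for $Y\geq(\log D_L)^{2+[L:\Q]/(2\epsilon)}$. The sum is over unramified primes, and $c>0$ depends only on $\epsilon$ and $[L:\Q]$.

A Galois field of degree at most $b$ with at most $b$ ramified primes, none exceeding $x$, has $D_L\leq(bx^b)^b$. Put $\epsilon_b=1/(6b^2)$. Let $\mathcal B_b$ consist of the largest ramified primes of the $\epsilon_b$-bad fields of degree at most $b$ with at most $b$ ramified primes. Then $\mathcal B_b$ has $O_b(x^{1/3})$ elements up to $x$. Choose $x_b>e$ so that this number is at most $2^{-b}\sqrt x$ for $x\geq x_b$. Let $\cP$ be the set of primes $\equiv1\pmod e$ lying in none of the sets $\mathcal B_b\cap[x_b,\infty)$.

Let $L$ be $b$-admissible. Each nontrivial irreducible character of $G(L/\Q)$ is a faithful character for some $b$-admissible subfield. If that subfield is not $\epsilon_b$-bad, then (\ref{charsum}) holds for $Y\geq X^{1/3}$ once $X$ is large. If it is $\epsilon_b$-bad, it is ramified only at primes below $x_b$. It then belongs to a finite list depending only on $b$, and (\ref{charsum}) follows from the Chebotarev theorem with error term for a fixed field \cite{LO}. The same applies when $X$ is bounded. Orthogonality of characters completes the proof.
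\end{proof}

From now on \emph{bounded} means bounded independently of $X$, and \emph{admissible} means $b$-admissible for a bounded $b$. The statements in the rest of this section and in the next are to be read uniformly: given bounds for the data, there are bounds for the objects produced, valid for all $X$ beyond a threshold that depends only on $e$ and the given bounds. Each proof uses the earlier statements a bounded number of times.

The next lemma prescribes a product of Frobenius elements in a field whose degree need not be bounded.

\begin{lem}\label{tuples}
Let $p$ be a prime dividing $e$ and let $K$ be an admissible field containing $\mu_e$. There is an integer $k$, depending only on the bound for $K$, with the following property. Let $L\supseteq K$ be an admissible field, $\Sigma$ an admissible set, and $M$ the maximal abelian extension of $K$ of exponent $p$ unramified outside $\Sigma$. For any $\sigma_1,\dots,\sigma_k\in\Gamma_K$ there are distinct small primes $w_1,\dots,w_k\notin\Sigma$, unramified in $L$, with Frobenius elements $\phi_i\in\Gamma$ such that
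$$\phi_i|_L=\sigma_i|_L\quad(1\leq i\leq k),\qquad \phi_1\cdots\phi_k|_M=\sigma_1\cdots\sigma_k|_M .$$
\end{lem}
\begin{proof}
Choose $h\geq1$, depending only on the bound for $K$, with $X^h\geq D_K^8$, and put $k=2h+1$.

Let $M_0/K$ be the maximal everywhere unramified subextension of $M/K$. The group $G(M/M_0)$ is generated by boundedly many inertia groups of bounded order. So $M$ is generated by $M_0$ and boundedly many cyclic extensions of $K$ of degree $p$. Adjoining their Galois closures to $L$, we may assume $M\subseteq LM_0$. It is then enough to obtain the product condition in $Q=G(M_0/K)$, which is a quotient of the class group of $K$.

Put $Y_i=2^{-i}\sqrt X$. Independently for each $i$, choose $w_i$ uniformly among the primes of $\cP\cap(Y_i,2Y_i]$ that lie outside $\Sigma$, are unramified in $L$, and have the Frobenius class of $\sigma_i|_L$. By Lemma \ref{cheb} there are $\gg\sqrt X/\log X$ such primes. Next choose uniformly a prime of $LM_0$ above $w_i$ whose Frobenius restricts to $\sigma_i|_L$. Let $\fp_i$ be the prime of $K$ below it and $g_i\in Q$ the Artin symbol of $\fp_i$. For a complex character $\psi$ of $Q$, let $a_i(\psi)$ be the expected value of $\psi(g_i\sigma_i^{-1})$. The product condition holds with probability
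\begin{equation}\label{prob}
\frac1{|Q|}\sum_\psi a_1(\psi)\cdots a_k(\psi).
\end{equation}

Let $K_\psi$ be the field cut out by $\psi$. If $K_\psi\subseteq L$ then all $a_i(\psi)$ equal $1$, so these characters contribute at least $1$ to the sum. Otherwise let $L'$ be the Galois closure of $LK_\psi$ over $\Q$. It is admissible, uniformly in $\psi$. By Lemma \ref{cheb}, our random Frobenius is equidistributed on the coset $\sigma_iG(L'/L)$ up to an error $O(\exp(-c'\sqrt{\log X}))$, with $c'>0$. Since $\psi$ is nontrivial on $G(L'/L)$,
\begin{equation}\label{linfty}
a_i(\psi)\ll\exp(-c'\sqrt{\log X}).
\end{equation}

We also need a mean square bound. Put $N=X^{h/2}$ and $n=[K:\Q]$. Count the integral ideals with a given image in $Q$ with the weight $\exp(-\mathrm{Norm}(\mathfrak a)/N)$, using characters and Mellin inversion, and move the contour to $\Re s=1/2$. The convexity bound gives $L(1/2+it,\psi)\ll D_K(1+|t|)^n$, the residue of $\zeta_K$ is $O((\log X)^n)$, and $|Q|\ll D_K$. Therefore the number of such ideals of norm at most $N$ is
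$$\ll \frac{N(\log X)^n}{|Q|}+D_K\sqrt N\ll\frac{N(\log X)^n}{|Q|}.$$
The ideal $\fp_1\cdots\fp_h$ has norm at most $N$, and it takes any given value with probability $O((\log X)^h/N)$. So $g_1\cdots g_h$ takes any given value with probability $O((\log X)^{n+h}/|Q|)$. By Parseval's identity,
$$\sum_\psi|a_1(\psi)\cdots a_h(\psi)|^2\ll(\log X)^{n+h},$$
and likewise for $a_{h+1}\cdots a_{2h}$. Apply the Cauchy--Schwarz inequality to these two products and (\ref{linfty}) to $a_k$. The characters with $K_\psi\not\subseteq L$ then contribute $o(1)$ to the sum in (\ref{prob}), so the probability is positive.
\end{proof}

\section{Embedding problems}

\subsection{Cohomology classes}
Until the end of Proposition \ref{embedding}, $p$ is a prime with $2p\mid e$, $K$ is an admissible field containing $\mu_e$, $\Delta=G(K/\Q)$, $\Lambda=\F_p[\Delta]$, and $k$ is as in Lemma \ref{tuples}. Let $A$ be a $\Lambda$-module of bounded order. We use the following consequences of the reciprocity law and Poitou--Tate duality \cite[(8.6.7), (8.6.10)]{NSW}, viewing local invariants as elements of $\F_p$.
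\begin{itemize}
\item[(D1)] For $\beta\in H^1(\Q,A^*)$ and $\varepsilon\in H^1(\Q,A)$ one has $\sum_v\inv_v(\beta\cup\varepsilon)=0$.
\item[(D2)] Let $\Sigma$ be a finite set containing $p$, $\infty$ and the primes ramified in $K$, and let $\eta_v\in H^1(\Q_v,A)$ be almost all zero. Suppose $\sum_v\inv_v(\beta\cup\eta_v)=0$ for all $\beta\in H^1(\Q,A^*)$ unramified outside $\Sigma$. Then there is an $\varepsilon\in H^1(\Q,A)$ such that $\varepsilon_v-\eta_v$ is zero for $v\in\Sigma$ and unramified for $v\notin\Sigma$.
\item[(D3)] The groups $\Sha^2(A)$ and $\Sha^1(A^*)$ of everywhere locally trivial classes are dual, functorially in $A$.
\end{itemize}

Let $\Gamma_v\leq\Gamma$ denote a decomposition group at $v$. For $w\in\cP$ let $\phi_w\in\Gamma_w$ be a Frobenius element and $\tau_w\in\Gamma_w$ a lift of a generator of tame inertia. When a new prime $w$ is produced, the choice of $\Gamma_w$ and $\phi_w$ is produced with it. If $w$ splits in $K$, a class in $H^1(\Q_w,A)=\Hom(\Gamma_w,A)$ is given by arbitrary values at $\tau_w$ and $\phi_w$. As $2p\mid w-1$, the cup product on $H^1(\Q_w,\F_p)$ is alternating and nondegenerate. So we may normalize $\tau_w$ to have
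\begin{equation}\label{local}
\inv_w(\beta\cup\eta)=\langle\beta(\phi_w),\eta(\tau_w)\rangle-\langle\beta(\tau_w),\eta(\phi_w)\rangle .
\end{equation}

An \emph{admissible pair} $(L,\Sigma)$ consists of an admissible field $L\supseteq K$ and an admissible set $\Sigma$ containing $p$, $\infty$ and the primes ramified in $L$. A \emph{repeated basis} $u_1,\dots,u_t$ of $A$ is a list consisting of $k$ copies of each member of an $\F_p$-basis.

\begin{lem}\label{prescribe}
Let $(L,\Sigma)$ be an admissible pair, $u_1,\dots,u_t$ a repeated basis of $A$, and $\sigma_1,\dots,\sigma_t\in G(L/K)$. Let $\eta_v\in H^1(\Q_v,A)$ be arbitrary classes, almost all zero. Suppose that
\begin{equation}\label{compat}
\sum_v\inv_v(\beta\cup\eta_v)+\sum_a\langle\beta(\sigma_a),u_a\rangle=0
\end{equation}
for all $\beta\in H^1(G(L/\Q),A^*)$. Then there are distinct small primes $w_1,\dots,w_t\notin\Sigma$ with $\phi_{w_a}|_L=\sigma_a$, and a class $\varepsilon\in H^1(\Q,A)$, such that $\varepsilon_v-\eta_v$ is zero for $v\in\Sigma$, sends $\tau_{w_a}$ to $u_a$ for $v=w_a$, and is unramified for all other $v$.
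\end{lem}
\begin{proof}
Lift the $\sigma_a$ to $\Gamma_K$. The left side of (\ref{compat}) becomes a linear form on the finite space of all classes $\beta$ unramified outside $\Sigma$. It vanishes on those that are zero on $\Gamma_L$. Hence it equals $\sum_u\langle\beta(g_u),u\rangle$ for some $g_u\in\Gamma_L$, where $u$ runs over the basis. For each $u$, multiply one of the $\sigma_a$ with $u_a=u$ by $g_u^{-1}$. Now (\ref{compat}) holds for all $\beta$ unramified outside $\Sigma$.

The restriction of such a $\beta$ to $\Gamma_K$ factors through $G(M/K)$, with $M$ as in Lemma \ref{tuples}. For each $u$ in turn, apply that lemma to the $k$ elements $\sigma_a$ with $u_a=u$, adding the primes already found to the excluded set. We obtain primes $w_a$ for which (\ref{compat}) holds with $\phi_{w_a}$ in place of $\sigma_a$. Add to $\eta_{w_a}$ the class $\tau_{w_a}\mapsto u_a$, $\phi_{w_a}\mapsto0$. By (\ref{local}), the new family satisfies the hypothesis of (D2).
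\end{proof}

\begin{rem}\label{span}
Let $\Omega\supseteq K$ be Galois over $\Q$ and let $\gamma_1,\dots,\gamma_s\in H^1(\Q,\Lambda)$. Suppose that for each $i$ there is a prime $w$, split in $\Omega$, at which $\gamma_i(\tau_w)=1$ and the other classes are unramified. Then $(\gamma_i):\Gamma_\Omega\ra\Lambda^s$ is onto, because its image is a submodule. The field $L$ that it cuts out is Galois over $\Q$, and $G(L/\Omega)=\Lambda^s$. By inflation and restriction, $H^1(G(L/\Q),A^*)$ is spanned by $H^1(G(\Omega/\Q),A^*)$ and the classes $f\gamma_i$ with $f\in\Hom_\Delta(\Lambda,A^*)$.
\end{rem}

\begin{lem}\label{null}
Let $(\Omega,\Sigma)$ be an admissible pair. There is a class $\gamma\in H^1(\Q,\Lambda)$ that is locally zero on $\Sigma$ and whose ramified primes form a bounded set $T$ of small primes split in $\Omega$, with $\gamma(\phi_w)=0$ for all $w\in T$ and $\gamma(\tau_w)=1$ for some $w\in T$.
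\end{lem}
\begin{proof}
Let $u_1,\dots,u_t$ be the repeated basis of $\Lambda$ formed from $\Delta$. We construct classes $\varepsilon_1,\varepsilon_2,\dots$, locally zero on $\Sigma$, and distinct small primes $w_{ia}$ split in $\Omega$, such that $\varepsilon_i$ is ramified exactly at $w_{i1},\dots,w_{it}$ and $\varepsilon_i(\tau_{w_{ia}})=u_a$. Writing $y_{ia}=\varepsilon_i(\phi_{w_{ia}})$, we require
$$\varepsilon_j(\phi_{w_{ia}})=y_{ia}=\varepsilon_i(\phi_{w_{ja}})\qquad(i<j).$$

To find $\varepsilon_j$, let $L$ be cut out over $\Omega$ by the earlier classes, and choose $\sigma_a\in G(L/\Omega)$ with $\varepsilon_i(\sigma_a)=y_{ia}$ for $i<j$. Let $\eta_{w_{ia}}$ be the unramified class $\phi_{w_{ia}}\mapsto y_{ia}$ for $i<j$, and let $\eta_v=0$ elsewhere. We check (\ref{compat}) on the classes listed in Remark \ref{span}. If $\beta$ comes from $G(\Omega/\Q)$, every term is zero. If $\beta=f\varepsilon_i$, then by (\ref{local}) and (D1) the left side is
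$$\sum_a\big(\langle fy_{ia},u_a\rangle-\langle fu_a,y_{ia}\rangle\big)=\sum_v\inv_v(f\varepsilon_i\cup\varepsilon_i)=0 .$$
Lemma \ref{prescribe}, with the earlier primes added to $\Sigma$, now gives $\varepsilon_j$.

Among the first $|\Lambda|^t+1$ indices there are $i<j$ with $y_{ia}=y_{ja}$ for all $a$. Take $\gamma=\varepsilon_i-\varepsilon_j$.
\end{proof}

\subsection{Kernels of prime power order}
Let $\bar\rho:\Gamma\ra\Delta$ be the restriction map.

\begin{prop}\label{embedding}
Let $P$ be a $p$-group with a $\Delta$-action such that $2|P|$ divides $e$. There is an $m$, depending only on $|P|$ and $|\Delta|$, with the following property. Let $(K,\Sigma_0)$ be an admissible pair, and let $Z\subseteq\cP\setminus\Sigma_0$ be a set of $m$ primes, none exceeding $X$, that split in $K$. Then there are a lift $\rho:\Gamma\ra P\rtimes\Delta$ of $\bar\rho$ and a bounded set $T$ of small primes, split in $K$ and outside $\Sigma_0\cup Z$, such that:
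\begin{enumerate}
\item[(a)] for $v\in\Sigma_0$, $\rho|_{\Gamma_v}$ is conjugate under $P$ to $\bar\rho|_{\Gamma_v}$;
\item[(b)] $\rho$ is unramified outside $\Sigma_0\cup Z\cup T$;
\item[(c)] $\rho(\phi_w)=1$ for $w\in Z\cup T$;
\item[(d)] the normal closure of $\{\rho(\tau_w):w\in Z\}$ in $P\rtimes\Delta$ is $P$.
\end{enumerate}
Any such $\rho$ is onto.
\end{prop}
\begin{proof}
Call such a $\rho$ a solution for $P$. The image of $\rho(\Gamma_K)$ in $P/\Phi(P)$ is a $\Delta$-submodule, so (d) implies that $\rho$ is onto. Solutions pass to equivariant quotients of $P$. It therefore suffices to prove, by induction on $j\leq|P|$, that for every $n$ there is a solution for $F_n/D_j$, with $m$ depending only on $j,n,p,|\Delta|$. For $j=1$ we take $\rho=\bar\rho$, with any $m$.

Let $j<|P|$ and $n$ be given. Choose $n_1,n_2,n_3$ so that Lemma \ref{shrink} applies to each of the maps in $F_{n_3}\ra F_{n_2}\ra F_{n_1}\ra F_n$. Take a solution $\rho:\Gamma\ra E_j(n_3)$, with $m=n_3$ if $j=1$, and put $\Sigma=\Sigma_0\cup Z\cup T$.

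For $v\in\Sigma$ we fix a lift $f_v:\Gamma_v\ra E_{j+1}(n_3)$ of $\rho|_{\Gamma_v}$. For $v\in\Sigma_0$ take a conjugate of $\bar\rho|_{\Gamma_v}$ under $F_{n_3}$. For $w\in Z\cup T$ send $\phi_w$ to $1$ and $\tau_w$ to a lift of $\rho(\tau_w)$. This respects the tame relation $\phi_w\tau_w\phi_w^{-1}=\tau_w^w$, since the exponent of $F_{n_3}/D_{j+1}$ divides $w-1$. If $j=1$, we choose the elements $f_w(\tau_w)$, $w\in Z$, to be $x_1,\dots,x_{n_3}$.

Call a lift of $\rho$ to $E_{j+1}$ \emph{correct} if at each $v\in\Sigma$ it is conjugate to $f_v$ under $A_j$. A correct lift satisfies (a), and (c) on $Z\cup T$. It also satisfies (d), which can be tested modulo $D_2$. Whenever we apply a shrinking map, we replace $\rho$, the $f_v$ and all other data by their images, and these statements remain true. Recall that the lifts of $\rho$, up to conjugation by $A_j$, are permuted simply transitively by $H^1(\Q,A_j)$ if they exist; the same holds locally. We call this action twisting.

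\emph{Step 1: a lift exists.} There are local lifts everywhere: the $f_v$ on $\Sigma$, and unramified lifts elsewhere. So the obstruction to lifting $\rho$ lies in $\Sha^2(A_j(n_3))$, and by (D3) it is a linear form on $\Sha^1(A_j(n_3)^*)$. The classes in this last group vanish on $\Gamma_K$ by the Chebotarev theorem. They therefore lie in $H^1(E_j(n_3),A_j(n_3)^*)$, inflated along the epimorphism $\rho$. Extend the form to this space and apply Lemma \ref{shrink}(1). After shrinking, the obstruction vanishes and $\rho$ has a lift $\rho_1:\Gamma\ra E_{j+1}(n_2)$.

\emph{Step 2: a correct lift with small new primes.} For $v\in\Sigma$ let $\eta_v$ be the class that twists $\rho_1|_{\Gamma_v}$ to $f_v$. At the other places where $\rho_1$ ramifies, let $\eta_v$ twist it to an unramified lift. Elsewhere put $\eta_v=0$. Apply Lemma \ref{shrink}(1) to the form $\sum_v\inv_v(\beta\cup\eta_v)$. After shrinking, this form vanishes on $H^1(G(\Omega/\Q),A^*)$, where $A=A_j(n_1)$ and $\Omega$ is the field cut out by $\rho:\Gamma\ra E_j(n_1)$.

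Fix a repeated basis $u_1,\dots,u_t$ of $A$. Apply Lemma \ref{prescribe} to $(\Omega,\Sigma)$ with all $\sigma_a=1$, and twist $\rho_1$ by the resulting class. We get a correct lift $\rho_2$, unramified outside $\Sigma\cup T'$, where $T'$ is a set of $t$ small primes outside $\Sigma$ that split in $\Omega$. In particular $\rho_2$ cuts out an admissible field. It remains to arrange (c) at the new primes.

\emph{Step 3: preparing corrections.} For each $c=(c_a)\in\F_p^t$ in turn, Lemma \ref{null} gives a class $\gamma_c$, with set of ramified primes $T_c$, and a prime $v_c\in T_c$ with $\gamma_c(\tau_{v_c})=1$. We apply the lemma to the field cut out by $\rho_2$ and the earlier classes, and to the union of $\Sigma$, $T'$ and the earlier sets $T_{c'}$. Then $\rho_2$ is locally trivial on $T_c$, and $\gamma_c$ is locally zero on $\Sigma$, on $T'$, and on $T_{c'}$ for every $c'\neq c$.

Let $L$ be the field cut out over $\Omega$ by all the $\gamma_c$. By Remark \ref{span} there are $\sigma_a\in G(L/\Omega)$ with $\gamma_c(\sigma_a)=c_a\in\F_p\subseteq\Lambda$ for all $c$. Define a new family $\eta$ as follows. For $v\in T'$ let $\eta_v=-\rho_2|_{\Gamma_v}\in\Hom(\Gamma_v,A)$. Let $\eta_{v_c}$ be the unramified class $\phi_{v_c}\mapsto\sum_ac_au_a$. Elsewhere put $\eta_v=0$.

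If $\beta$ comes from $G(\Omega/\Q)$, every term of (\ref{compat}) is zero. If $\beta=f\gamma_c$, the left side is
$$-\Big\langle f(1),\sum_ac_au_a\Big\rangle+\sum_a\langle c_af(1),u_a\rangle=0 .$$
So by Remark \ref{span}, Lemma \ref{prescribe} applies to $(L,\Sigma\cup T'\cup\bigcup T_c)$. It gives primes $w_1,\dots,w_t$ split in $\Omega$ and a class by which we twist $\rho_2$. The result is a correct lift $\rho_3$, unramified outside $\Sigma\cup\{w_1,\dots,w_t\}$, with
\begin{equation}\label{prepared}
\gamma_c(\phi_{w_a})=c_a,\qquad \rho_3(\phi_{v_c})=\sum_ac_au_a,\qquad \rho_3(\phi_w)=0\ \ (w\in T_c\setminus\{v_c\}).
\end{equation}
Here the values of $\rho_3$ lie in $A$, which is written additively.

\emph{Step 4: the correction.} Put $y_a=\rho_3(\phi_{w_a})\in A$. By Lemma \ref{shrink}(2) there is a shrinking map $\pi:F_{n_1}\ra F_n$ with $\sum_a\pi u_a\otimes\pi y_a=0$. Write $\pi y_a=\sum_lc(l)_a\,\xi_l$ in a basis $(\xi_l)$ of $A_j(n)$, where $c(l)\in\F_p^t$. Then
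\begin{equation}\label{relation}
\sum_ac(l)_a\,\pi u_a=0\quad\text{for every }l.
\end{equation}
Let $g_l:\Lambda\ra A_j(n)$ be the module map $1\mapsto\xi_l$, and twist $\pi\rho_3$ by $-\sum_lg_l\gamma_{c(l)}$. The new lift is correct. Outside $\Sigma$ it can ramify only at the $w_a$ and in the sets $T_{c(l)}$. It is trivial on each $\phi_{w_a}$ by the first equation in (\ref{prepared}). It is trivial on $\phi_w$ for $w\in T_{c(l)}$ by the other two equations and (\ref{relation}), since every $\gamma_c$ vanishes at such a $\phi_w$. Hence it is a solution for $F_n/D_{j+1}$.
\end{proof}

\subsection{Solvable groups}
Let $\cF$ be as in Lemma \ref{balanced}. From now on $e$ is twice the least common multiple of the orders of the members of $\cF$.

For $p\in\Pi$ and $s\in\cP$, let $\chi_{p,s}:\Gamma\ra\F_p$ be a character of conductor $s$. If $S\subseteq\cP$, the $\chi_{p,s}$ with $s\in S$ form a basis of the characters $\Gamma\ra\F_p$ unramified outside $S$. For an epimorphism $\rho:\Gamma\ra G$ put $W_p(\rho)=\rho^*\Hom(G,\F_p)$. For $G\in\cF$ this space has dimension $\dg(G)$.

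\begin{prop}\label{solvable}
There is an $m\geq\max_{G\in\cF}\dg(G)$ such that the following holds for all large $X$. Let $G\in\cF$, $q\in\Pi$ and $z\in\cP$, and let $Z_p\subseteq\cP\setminus\{z\}$ $(p\in\Pi)$ be disjoint sets of $m$ primes. Assume that none of these primes exceeds $X$. Put $Z_q^+=Z_q\cup\{z\}$, and $Z_p^+=Z_p$ for $p\neq q$. Then there is an epimorphism $\rho:\Gamma\ra G$, trivial on $\Gamma_\infty$ and ramified only in $\bigcup Z_p^+$ and at small primes, such that:
\begin{enumerate}
\item every nonzero character in $W_p(\rho)$ ramifies at some prime of $Z_p^+$, and its ramified primes outside $Z_p^+$ are small;
\item some character in $W_q(\rho)$ ramifies at $z$ and otherwise only at small primes;
\item if all members of $\bigcup Z_p$ are $\equiv1\pmod z$, then $\chi_{q,z}\in W_q(\rho)$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose an epimorphism $\psi:G\ra\F_q$ and a chain as in Lemma \ref{chain}. Put $\nu=|H_0|$ and identify $H_0$ with $\mu_\nu$. Let $\rho_0:\Gamma\ra H_0$ be a character of conductor $z$ and order $\nu$. In case (3), all primes $s\in\bigcup Z_p$ split in its field. Otherwise we modify it. The admissible field $\Q(\mu_e,s^{1/\nu}:s\in\bigcup Z_p)$ has Galois group $\prod_s\mu_\nu$ over $\Q(\mu_e)$, as one sees from the ramification at the primes $s$. By Lemma \ref{cheb}, there is therefore a small prime $w\notin\bigcup Z_p^+$ with a $\nu$-th power residue character taking any prescribed values at the primes $s$. Multiplying $\rho_0$ by a suitable such character makes all the $s$ split. In both cases $\rho_0$ is totally ramified at $z$, and it is even because $2\nu\mid e$.

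Suppose that we have an epimorphism $\rho_{i-1}:\Gamma\ra H_{i-1}$, cutting out an admissible field in which the primes of $\bigcup Z_p$ not yet used are split. Let $K$ be this field with $\mu_e$ adjoined. Then $\Delta=G(K/\Q)$ acts on $P_i$ through $H_{i-1}$. Say $P_i$ is a $p$-group. Apply Proposition \ref{embedding} with a set $Z$ of unused primes of $Z_p$. Let $\Sigma_0$ consist of $\infty$, the primes dividing $eD_K$, and all the given primes outside $Z$. Let $\rho_i$ be the composite of the solution with the epimorphism $P_i\rtimes\Delta\ra H_i$. By (a), the local behaviour on $\Sigma_0$ is unchanged up to conjugation, so the process can continue. Since $|\Delta|\leq e|G|$, the number of given primes used is bounded in terms of $\cF$, and this determines $m$.

Let $\rho$ be the last of the $\rho_i$. Its inertia groups on $Z_p^+$ are $p$-groups, which gives the second half of (1). A homomorphism $G\ra\F_p$ that kills these inertia groups kills $H_0$ and, by (d), every $P_i$. So it is zero, which gives the first half. Finally $\psi\rho=\psi\rho_0$, because $P_i\leq\ker\psi$. This character satisfies (2), and in case (3) it is a nonzero multiple of $\chi_{q,z}$.
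\end{proof}

\section{A ramification bound for products of solvable groups}

We can now state the main result.

\begin{thm}\label{main}
For every $B\geq2$ there are integers $e,d_0$ and a set $\cP$ of primes, of relative density one among the primes $\equiv1\pmod e$, with the following property. Let $G$ be a direct product of solvable groups of order at most $B$, and let $d\geq\max(\dg(G),d_0)$. Then $G$ is the Galois group of a totally real, tamely ramified extension of $\Q$ that is unramified outside the $d$ smallest members of $\cP$.
\end{thm}

We keep $e$, $\cP$ and $m$ as above and put $\kappa=m|\Pi|+1$. The proof needs a reserve of primes within which the ramification of the characters can be prescribed exactly.

\begin{lem}\label{reserve}
Given $r$, for all large $Y$ there are disjoint sets $R_p\subseteq\cP\cap(Y/2,Y]$ $(p\in\Pi)$ of size $r$ with the following property. For every $G\in\cF$ and all subsets $I_p\subseteq R_p$ of size $\dg(G)$, there is an epimorphism $\rho:\Gamma\ra G$, trivial on $\Gamma_\infty$ and unramified outside $\cP\cap[1,Y]$, such that for each $p$ the projection of $W_p(\rho)$ to the coordinates in $R_p$ is the span of $\{\chi_{p,s}:s\in I_p\}$.
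\end{lem}
\begin{proof}
Fix $q\in\Pi$. Write each $\kappa$-element subset of $\cP\cap(Y/2,Y]$ in increasing order, and cut it into consecutive blocks $Z_p^+$ in a fixed way. For each $G\in\cF$ apply Proposition \ref{solvable} with $X=Y$. By (1), there are $\dg(G)$ members of $Z_p^+$ onto whose coordinates $W_p(\rho)$ projects isomorphically. Colour the subset by the positions of these members, for all $G$ and $p$.

The number of colours does not depend on $Y$. So for large $Y$, Ramsey's theorem gives primes $s_1<\dots<s_{(r|\Pi|+1)\kappa}$ all of whose $\kappa$-element subsets have the same colour. Cut $s_\kappa,s_{2\kappa},\dots,s_{r|\Pi|\kappa}$ into consecutive blocks $R_p$ of size $r$, in the same order as the $Z_p^+$. Given $G$ and the $I_p$, we can complete $\bigcup I_p$ to a $\kappa$-element subset, using only primes $s_i$ outside $\bigcup R_p$, so that each $I_p$ occupies the positions recorded for $G$ and $p$. The epimorphism attached to this subset has the required property, by (1) and because $\sqrt Y\leq Y/2$.
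\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=m\kappa|\Pi|+\kappa$. Fix $Y_0\geq16$ so large that Lemma \ref{reserve} provides sets $R_p\subseteq(Y_0/2,Y_0]$. We also require, for all $Y\geq Y_0$, that Proposition \ref{solvable} hold with $X=4Y$ and that $(Y/2,Y]$ contain at least $r$ members of $\cP$. Put $Y_j=2^jY_0$.

By Lemma \ref{balanced} we may assume $G=\prod G_i$, with $G_i\in\cF$ and $\sum\dg(G_i)=d$. Let $S$ consist of the $d$ smallest members of $\cP$, and define $J$ by $2Y_J<\max S\leq4Y_J$. Taking $d_0$ large makes $J$ as large as we please.

We choose epimorphisms $\rho_i:\Gamma\ra G_i$, unramified outside $S$, one at a time. With each choice, and for each $p\in\Pi$, we declare $\dg(G_i)$ further primes of $S$ to be \emph{$p$-marked}. At every moment the number of $p$-unmarked primes therefore equals the sum of $\dg(G_i)$ over the unused factors. In particular it does not depend on $p$, and a factor is available as long as it is positive.

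The \emph{leading prime} of a nonzero character is its largest ramified prime. By Gaussian elimination, a space of characters unramified outside $S$ has as many leading primes as its dimension.

Let $z\in S$ be $q$-unmarked, with $z\leq4Y_j$. A \emph{move of level $j$ at $(q,z)$} is an application of Proposition \ref{solvable} to an unused factor $G_i$, with $X=4Y_j$ and with each $Z_p$ consisting of $p$-unmarked primes of $S\cap(Y_j/2,4Y_j]$. The small primes are at most $Y_j/2$, so they belong to $S$ and lie below every $Z_p$. For $p\neq q$, the $\dg(G_i)$ leading primes of $W_p(\rho_i)$ lie in $Z_p$ by (1), and we $p$-mark them. The characters in $W_q(\rho_i)$ unramified at $z$ form a hyperplane by (2). Its $\dg(G_i)-1$ leading primes lie in $Z_q$, and we $q$-mark these and $z$.

\emph{Stage 1.} For every $q\in\Pi$ and every $z\in S\setminus R_q$ with $z\leq Y_0$, make a move of level $J$ at $(q,z)$. Take the sets $Z_p$ among the primes of $S\cap(Y_J,2Y_J]$ that are $\equiv1\pmod z$. The number of these moves and the moduli $z$ do not depend on $d$. So for large $J$ there are enough such primes, by the prime number theorem for progressions and the density of $\cP$. By (3), each of these moves gives $\chi_{q,z}\in W_q(\rho_i)$.

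\emph{Stage 2.} We treat $j=J,J-1,\dots,0$ in turn. At the start of round $j$, all primes of $S$ above $4Y_j$ are marked for every $p$, and the $p$-marked primes up to $Y_j$ are exactly those up to $Y_0$ outside $R_p$. This holds for $j=J$ after Stage 1. Since the $R_p$ have equal size, the number $u$ of $p$-unmarked primes above $Y_j$ does not depend on $p$.

As long as $u\geq\kappa$, make moves of level $j$ with $z$ and all the $Z_p$ above $Y_j$. The definition of $\kappa$ allows these to be chosen disjoint, and $u$ stays independent of $p$. When $u<\kappa$, there remain fewer than $\kappa|\Pi|$ pairs $(q,z)$ such that $z>Y_j$ is $q$-unmarked. Make a move of level $j$ at each of them, with all the $Z_p$ in $(Y_j/2,Y_j]$. This interval starts with at least $r$ primes that are $p$-unmarked; for $j=0$ they are the members of $R_p$. Each move $p$-marks at most $m$ of them, so at least $\kappa$ always remain.

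Now everything above $Y_j$ is marked, and nothing new has been marked up to $Y_j/2$. So the next round can begin. In every move of this stage $z$ exceeds the small primes, so by (2) it is a leading prime of $W_q(\rho_i)$.

\emph{Stage 3.} The $p$-unmarked primes now all lie in $R_p$. Partition them into sets $I_p$ of sizes $\dg(G_i)$, one for each unused factor $G_i$, and take $\rho_i$ from Lemma \ref{reserve}.

Let $W_p=\sum_iW_p(\rho_i)$. By Stage 1, $W_p$ contains $\chi_{p,s}$ for all $s\in S\setminus R_p$ with $s\leq Y_0$. Hence, by Lemma \ref{reserve}, it contains $\chi_{p,s}$ for all $s$ in the sets $I_p$ of Stage 3. Every other prime of $S$ was $p$-marked as a leading prime of some $W_p(\rho_i)$. Thus all members of $S$ are leading primes of $W_p$, and
$$\dim W_p=d=\sum_i\dim W_p(\rho_i).$$
So the sum is direct for every $p\in\Pi$. No other prime divides $|G|$, and Lemma \ref{product} shows that $(\rho_i):\Gamma\ra G$ is onto. It is trivial on $\Gamma_\infty$ and unramified outside $S$. It is tame because no member of $\cP$ divides $|G|$.
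\end{proof}

\begin{cor}\label{exact}
For every $B$, all but finitely many direct products $G$ of solvable groups of order at most $B$ have a tame, totally real realization over $\Q$ with exactly $\dg(G)$ ramified primes.
\end{cor}
\begin{proof}
A product of $n$ nontrivial factors has $\dg(G)\geq n/|\Pi|$. So $\dg(G)\geq d_0$ with finitely many exceptions, and we take $d=\dg(G)$.
\end{proof}

\begin{cor}\label{powers}
Let $G$ be a finite solvable group. For all sufficiently large $n$, the group $G^n$ has a tame, totally real realization over $\Q$ with exactly $\dg(G^n)=n\dg(G)$ ramified primes.
\end{cor}

\begin{exam}\label{wlex}
Let $G\neq1$ be a semiabelian group whose abelian normal subgroups all lie in $[G,G]$, such as $S_3$, $A_4$ or $S_4$. Suppose that $C_1\wr(C_2\wr\cdots\wr C_r)$ maps onto $G^n$. The base group is abelian and normal, so it maps into $[G,G]^n$. Hence the abelianization of $G^n$ is generated by $r-1$ elements, and $\wl(G^n)>\dg(G^n)$ for every $n$.
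\end{exam}

\begin{rem}
The inductive step in the proof of \cite[Theorem 4.1]{KNS} turns any tame $H$-extension of $\Q$ into a tame $C\wr H$-extension, for $C$ cyclic, at the cost of one more prime. So if $G$ is one of the groups realized in Corollary \ref{exact}, every quotient of $C_1\wr(C_2\wr\cdots\wr(C_r\wr G))$ has a tame realization with at most $r+\dg(G)$ ramified primes. The case $G=1$ is the theorem of \cite{KNS}.
\end{rem}

\section{Arithmetic examples}

For distinct primes $p$ and $q$, let $C_q\wr C_p$ be the wreath product of the cyclic groups of these orders. It is shown in \cite[Section 5]{KNS} that a minimally ramified realization of this group leads to a cyclic field of degree $p$ and prime conductor whose class number is divisible by $q$. For its powers the difficulty disappears early.

\begin{prop}
For every $n\geq3$, the group $(C_q\wr C_p)^n$ has a tame realization over $\Q$ with exactly $n$ ramified primes.
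\end{prop}
\begin{proof}
We have $C_q\wr C_p\cong C_q\times(V\rtimes C_p)$, where $V$ is the direct sum of the distinct nontrivial simple $\F_q[C_p]$-modules. By the Chebotarev theorem, choose successively primes $\ell_1,\dots,\ell_n\equiv1\pmod{2pq}$, each a $p$-th power modulo the others. Let $K_i$ be the real cyclic field of degree $p$ and conductor $\ell_i$, and let $\mathfrak m$ be the product of two of the other primes.

Both of these primes split in $K_i$, so $(\mathcal O_{K_i}/\mathfrak m)^\times\otimes\F_q\cong\F_q[C_p]^2$. By the unit theorem, each simple summand of $V$ occurs only once in $\mathcal O_{K_i}^\times\otimes\F_q$. Each is therefore a composition factor of the ray class group modulo $\mathfrak m$. Since $\Z_q[C_p]$ is a product of local rings, $V$ is a quotient of that group. The corresponding class field has Galois group $V\rtimes C_p$ over $\Q$, because $p\neq q$. Adjoin the cyclic field of degree $q$ and conductor $\ell_i$, and apply Lemma \ref{product}.
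\end{proof}

Removing the finitely many exceptions from Corollary \ref{exact} would require much more about class groups. Let $q$ be an odd prime and let $G=\F_q^r\rtimes C_2$, with $C_2$ acting by $-1$. Then $\dg(G)=1$. In a tame $G$-extension with one ramified prime, an inertia group is cyclic and not contained in $\F_q^r$, so it has order $2$. The quadratic subfield then has prime discriminant and a class group of $q$-rank at least $r$. Our method does not produce such fields, since it needs the other factors of a product to supply the auxiliary primes.

\end{document}
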